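\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\rad}{\mathfrak r}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ann}{\operatorname{Ann}}
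\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Trivial canonical bundles and Obata\\[3mm] holonomy without HKT-metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Verbitsky, a compact HKT-manifold with trivial canonical bundle has Obata holonomy in $SL(n,\H)$. An example of Andrada and Tolcachier shows that the metric cannot simply be omitted. We replace it by the triviality of the canonical bundle for a second induced complex structure. We prove that this forces the holonomy into $SL(n,\H)$ for all compact hypercomplex manifolds of real dimension $8$, for all compact quotients of Lie groups, and in any dimension when the middle Novikov Betti numbers vanish. A single complex structure is enough if its Fr\"olicher spectral sequence degenerates at $E_1$. In the Appendix we show that on a quotient of a Lie group a single complex structure always forces the local holonomy into $SL(n,\H)$.
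\end{abstract}

{\small\tableofcontents}

\section{Canonical bundles and holonomy}

A {\bf hypercomplex manifold} is a manifold $M$ of real dimension $4n$ with three integrable complex structures $I,J,K$ satisfying the quaternionic relations. All our manifolds are connected. Each operator $L=aI+bJ+cK$ with $a^2+b^2+c^2=1$ is again a complex structure, called an {\bf induced} one. We write $K(M,L)$ for its canonical bundle. There is a unique torsion-free connection $\nabla$ preserving $I,J,K$, the {\bf Obata connection} (\cite{Ob}). Its holonomy group $\Hol(\nabla)$ and its local holonomy group $\Hol_0(\nabla)$ lie in $GL(n,\H)$. The subgroup $SL(n,\H)$ consists of the volume-preserving elements.

If $\Hol(\nabla)\subset SL(n,\H)$, all the bundles $K(M,L)$ are holomorphically trivial. Verbitsky asked whether, for compact $M$, the triviality of $K(M,I)$ alone implies $\Hol(\nabla)\subset SL(n,\H)$. He proved that it does when $M$ has an HKT-metric (\cite[Theorem 2.3]{V}). Barberis, Dotti and Verbitsky showed that all hypercomplex nilmanifolds have holonomy in $SL(n,\H)$ (\cite{BDV}). For solvmanifolds, Gentili and Tardini showed that this holonomy condition is equivalent to the existence of an {\em invariant} holomorphic volume form (\cite[Theorem 5.4]{GT}).

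In general the answer is negative. Andrada and Tolcachier found $8$-dimensional solvmanifolds with $K(M,I)$ trivial and $K(M,J)$, $K(M,K)$ non-trivial (\cite[Example 6.3]{AT}). Fusi and Gentili then weakened the HKT condition in Verbitsky's theorem to the existence of a quaternionic Gauduchon metric, which is also necessary (\cite[Theorem 1.1]{FG}).

We look for statements in which no special metric appears. In view of \cite{AT}, the natural ones to ask for are the following.

\begin{question}\label{question}
Let $M$ be a compact hypercomplex manifold.
\begin{description}
\item[(a)] Suppose that the canonical bundle is trivial for two induced complex structures $L_1\neq\pm L_2$. Is $\Hol(\nabla)\subset SL(n,\H)$?
\item[(b)] Suppose that it is trivial for one of them. Is $\Hol_0(\nabla)\subset SL(n,\H)$?
\end{description}
\end{question}

We answer (a) affirmatively in each of the following cases:
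\begin{itemize}
\item $M$ is any compact hypercomplex manifold of real dimension $8$ (Theorem \ref{dim8});
\item $n$ is arbitrary and the Novikov Betti numbers of $M$ vanish in degree $2n$ (Theorem \ref{novikov}); this covers every hypercomplex structure, invariant or not, on a manifold homotopy equivalent to a solvmanifold;
\item $M$ is a compact quotient of an arbitrary Lie group with a left-invariant hypercomplex structure (Theorem \ref{lie}).
\end{itemize}
In the last case we also answer (b) affirmatively. In all these results it is enough that the first Bott--Chern class $c_1^{BC}(M,L)$ vanishes, which is the case whenever a power of $K(M,L)$ is trivial. The example of \cite{AT} belongs to all three classes. So in each of them ``two'' cannot be lowered to ``one'', and $\Hol_0$ cannot be replaced by $\Hol$ in (b).

For a single complex structure on an arbitrary compact $M$, we identify the obstruction to Verbitsky's conclusion with a differential of the Fr\"olicher spectral sequence (Theorem \ref{frolicher}).

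\begin{remark}
We do not settle Question \ref{question} in full. Part (a) remains open for $n\geq3$ outside the classes above, and Proposition \ref{twisted} gives conditions that a counterexample must satisfy. Part (b) remains open for general $M$. The case $n=1$ of both parts is covered by Boyer's classification \cite{Bo}.
\end{remark}

\section{The connection form and one complex structure}

Quaternions act on $1$-forms by $(L\beta)(v)=-\beta(Lv)$. We extend this action $\C$-linearly and multiplicatively. The form $\beta+iL\beta$ has type $(1,0)$ for $L$. Unless another complex structure is named, types refer to $I$.

A positive volume form $\vol$ can be written as $\sigma\wedge\bar\sigma$, where $\sigma$ is a section of $K(M,I)$ with $J\sigma=\bar\sigma$; the section $\sigma$ is unique up to sign (\cite[Section 1]{V}). Then
\[
\nabla\sigma=\eta\otimes\sigma,\qquad \nabla\vol=2\eta\otimes\vol
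\]
for a real $1$-form $\eta$, the {\bf connection form}. Replacing $\vol$ by $e^{2f}\vol$ replaces $\eta$ by $\eta+df$. Thus $\Hol(\nabla)\subset SL(n,\H)$ if and only if $\eta$ is exact, and $\Hol_0(\nabla)\subset SL(n,\H)$ if and only if $\eta$ is closed.

For $\lambda\in\C$, the space $(1+\lambda J)\Lambda^{1,0}$ consists of the $(1,0)$-forms of an induced complex structure $I_\lambda$. Every $L\neq-I$ occurs in this way, and we put $I_\infty=-I$. Applying $1+\lambda J$ to each factor of $\sigma$ gives a nowhere vanishing section $\sigma_\lambda$ of $K(M,I_\lambda)$, polynomial in $\lambda$. The operator $1+\lambda J$ is parallel and $\nabla$ has no torsion. Hence
\begin{equation}\label{basic}
d\sigma_\lambda=\eta\wedge\sigma_\lambda,\qquad
\sigma_\lambda\wedge\sigma_\mu=(\lambda-\mu)^{2n}\vol ,
\end{equation}
the second identity being a determinant computation. By Cartan's formula,
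\begin{equation}\label{liederiv}
\Lie_w\sigma_\lambda=\eta(w)\,\sigma_\lambda
\quad\text{for all vector fields $w$ of type $(0,1)$ for $I_\lambda$.}
\end{equation}
Differentiating \eqref{basic} gives $d\eta\wedge\sigma_\lambda=0$. So $d\eta$ has type $(1,1)$ for every $L$. Such $2$-forms are called {\bf $SU(2)$-invariant}.

Put
\[
\alpha=\tfrac12(\eta+iI\eta),\qquad \zeta=J\bar\alpha=\tfrac12(J\eta+iK\eta).
\]
Both forms have type $(1,0)$, and $J\alpha=\bar\zeta$, $J\zeta=-\bar\alpha$. Therefore
\begin{equation}\label{divide}
(\alpha+\lambda\bar\zeta)\wedge\sigma_\lambda=(\zeta-\lambda\bar\alpha)\wedge\sigma_\lambda=0.
\end{equation}

For $L=I_\lambda$ we can rewrite \eqref{basic} as $d\sigma_\lambda=-iL\eta\wedge\sigma_\lambda$. Thus $-iL\eta$ is the Chern connection form of the metric on $K(M,L)$ in which $\sigma_\lambda$ has constant length. Every metric on $K(M,L)$ comes from some volume form. Hence
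\[
c_1^{BC}(M,L)=0\iff d(L\eta)=0\ \text{ for some choice of }\vol
\]
(compare \cite[Section 2]{FG}).

Fix any quaternionic Hermitian metric with a local orthonormal frame $e_j$, and put $\delta\beta=\sum_j(\nabla_{e_j}\beta)(e_j)$. Since $\nabla$ is torsion-free and preserves $L$,
\begin{equation}\label{trace}
\sum_j d(L\beta)(e_j,Le_j)=2\,\delta\beta
\end{equation}
for every $1$-form $\beta$ and every induced $L$. The operator $\delta d$ on functions is elliptic and has no term of order zero. By the maximum principle, on a compact manifold its kernel consists of the constants.

\begin{lemma}\label{gauge}
Let $M$ be compact, with $c_1^{BC}(M,L_1)=c_1^{BC}(M,L_2)=0$ and $L_1\neq\pm L_2$. Choose the quaternionic basis so that $J,K$ span the same plane as $L_1,L_2$. Then $d\zeta=0$ for a suitable volume form.
\end{lemma}

\begin{proof}
Choose connection forms $\eta_1$ and $\eta_2=\eta_1+df$ with $d(L_k\eta_k)=0$. By \eqref{trace}, $\delta\eta_1=\delta\eta_2=0$. So $\delta df=0$ and $\eta_1=\eta_2=:\eta$. By linearity, $J\eta$ and $K\eta$ are closed.
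\end{proof}

\begin{theorem}\label{frolicher}
Let $M$ be a compact hypercomplex manifold with $K(M,I)$ trivial. Suppose that the Fr\"olicher differential
\[
\partial:\;H^{2n-1,1}_{\bar\partial}(M,I)\longrightarrow H^{2n,1}_{\bar\partial}(M,I)
\]
vanishes; for instance, suppose that the Fr\"olicher spectral sequence degenerates at $E_1$. Then $\Hol(\nabla)\subset SL(n,\H)$.

More precisely, for any compact $M$ with $K(M,I)$ trivial, this inclusion holds if and only if $\partial$ kills the class $[\Theta']$ defined in the proof.
\end{theorem}

\begin{proof}
Let $\Theta$ be a holomorphic volume form, and choose $\vol=\Theta\wedge\bar\Theta$. Then $\Theta=u\sigma$ with $|u|=1$. The form $du/u$ is imaginary and has $(0,1)$-part $-\bar\alpha$, so $du/u=iI\eta$. By \eqref{basic} and \eqref{divide},
\[
d(u\sigma_\lambda)=2\alpha\wedge u\sigma_\lambda=-2\lambda\,\bar\zeta\wedge u\sigma_\lambda .
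\]
Write $u\sigma_\lambda=\Theta+\lambda\Theta'+\cdots$. Then $\Theta'$ has type $(2n-1,1)$, and
\[
\bar\partial\Theta'=0,\qquad \partial\Theta'=-2\bar\zeta\wedge\Theta .
\]

If $\partial[\Theta']=0$, then $\bar\zeta=\bar\partial f$ for a function $f$. Apply \eqref{trace} to $L\beta$ in place of $\beta$. It shows that $\delta(L\beta)=0$ whenever $d\beta$ is $SU(2)$-invariant. Taking $\beta=\eta$ gives $\delta\bar\zeta=0$. Taking $\beta=df$ gives $\delta\bar\partial f=\frac12\delta df$. So $f$ is constant and $\eta=0$.

Conversely, if $\Hol(\nabla)\subset SL(n,\H)$, then $\Theta$ is a constant multiple of a parallel form. So $\eta=0$ and $\partial\Theta'=0$.
\end{proof}

\section{Two complex structures and twisted cohomology}

For a closed complex $1$-form $\beta$, let $H^*(M,\beta)$ be the cohomology of the differential $d-\beta\wedge$. It is the cohomology of a rank one local system. For real $\xi$, the minimum of $\dim H^k(M,t\xi)$ over $t\in\R$ is the $k$-th {\bf Novikov Betti number} of the class $[\xi]$.

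The next proposition was suggested by Smillie's obstruction for compact affine manifolds (\cite{Sm}), where a polynomial is compared with an exponential. Here the polynomial is $\sigma_\lambda$.

\begin{proposition}\label{twisted}
Let $M$ be a compact hypercomplex manifold, and suppose that $d\zeta=0$ for some volume form. Then $H^{2n}(M,t\Re\zeta)\neq0$ for all $t\in\R$. In particular, $\zeta$ has a zero.
\end{proposition}

\begin{proof}
For $\lambda\in\C^*$ put $\beta_\lambda=\lambda^{-1}\zeta-\lambda\bar\zeta$. This form is closed, and $\beta_{-\lambda}=-\beta_\lambda$. By \eqref{basic} and \eqref{divide},
\[
d\sigma_\lambda=(\alpha+\bar\alpha)\wedge\sigma_\lambda=\beta_\lambda\wedge\sigma_\lambda .
\]
If $\sigma_\lambda=d\tau-\beta_\lambda\wedge\tau$, then
$d(\tau\wedge\sigma_{-\lambda})=\sigma_\lambda\wedge\sigma_{-\lambda}=(2\lambda)^{2n}\vol$,
contradicting Stokes' formula. So $H^{2n}(M,\beta_\lambda)\neq0$ for all $\lambda\in\C^*$.

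Let $\Lambda=H_1(M,\Z)/\text{torsion}$. The set $\mathcal V$ of characters $\chi:\Lambda\to\C^*$ whose local system has non-zero $H^{2n}$ is Zariski closed. Indeed, the cohomology is computed by a finite complex of free $\C[\Lambda]$-modules. Let $P(\chi)=\sum_\gamma c_\gamma\chi(\gamma)$ be a Laurent polynomial vanishing on $\mathcal V$. For $z\in\C$, let $C_z$ be the sum of the $c_\gamma$ with $\int_\gamma\zeta=z$. Evaluating $P$ at the character $\gamma\mapsto\exp\int_\gamma\beta_\lambda$ gives
\[
\sum_z C_z\,e^{z/\lambda-\lambda\bar z}=0\qquad\text{for all }\lambda\in\C^*.
\]

All the $C_z$ vanish. Otherwise, take $z_0$ of maximal modulus with $C_{z_0}\neq0$. If $z_0=0$, it gives the only term of the sum. If $z_0\neq0$, let $\lambda\to0$ with $z_0/\lambda>0$; its term then dominates all the others.

Hence $P$ also vanishes at the character $\gamma\mapsto\exp(t\Re\int_\gamma\zeta)$ for every $t$. So these characters lie in $\mathcal V$.

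For the last assertion we use Witten's argument (\cite{W}). The Laplacian of $d-t\xi\wedge$ is $\Delta+t^2|\xi|^2+tA$, where $A$ has order zero. If $\xi=\Re\zeta$ had no zeros, this operator would be positive for large $t$, and $H^*(M,t\xi)$ would vanish. Finally, $\Re\zeta$ and the $(1,0)$-form $\zeta$ have the same zeros.
\end{proof}

\begin{theorem}\label{novikov}
Let $M$ be a compact hypercomplex manifold of real dimension $4n$, with $c_1^{BC}(M,L_1)=c_1^{BC}(M,L_2)=0$ for two induced complex structures $L_1\neq\pm L_2$. Assume that the $2n$-th Novikov Betti number of every non-zero class in $H^1(M,\R)$ vanishes. Then $\Hol(\nabla)\subset SL(n,\H)$.
\end{theorem}

\begin{proof}
By Lemma \ref{gauge} we may assume that $d\zeta=0$. By Proposition \ref{twisted}, $\Re\zeta$ is exact. Its primitive is pluriharmonic, hence constant. So $\zeta=0$ and $\eta=0$.
\end{proof}

\begin{remark}
The topological assumption holds whenever the maximal free abelian cover $\hat M$ has finite Betti numbers (compare \cite{DF}). In that case the groups $H^p(\Lambda,H^q(\hat M,\C)\otimes\chi)$ vanish for all but finitely many characters $\chi$, and so does the cohomology of $M$ with coefficients in $\chi$. This applies to every aspherical $M$ with virtually polycyclic fundamental group.
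\end{remark}

\section{Hypercomplex manifolds of dimension 8}

In dimension $8$ no topological assumption is needed, because zeros of $\zeta$ can be excluded. We first show that $\zeta$ is basic for a foliation of codimension $4$, and then study it on the leaf space.

\subsection{A parallel distribution}

Let $\zeta$ be any closed $(1,0)$-form on a hypercomplex manifold, and let $\alpha=-J\bar\zeta$. The tensor $S=\nabla\zeta$ is symmetric, and hence of type $(1,0)$ in both arguments. We have
\begin{equation}\label{S}
(\nabla_v\bar\alpha)(w)=S(v,Jw),\qquad d\bar\alpha(v,w)=S(v,Jw)-S(w,Jv).
\end{equation}
It follows that $\Re d\alpha$ and $\Im d\alpha$ are $SU(2)$-invariant. A real vector $v$ lies in the kernel of $d\alpha$ if and only if $S(v,\cdot)=S(Jv,\cdot)=0$. In particular, $d\alpha=0$ if and only if $\zeta$ is parallel.

A real $SU(2)$-invariant $2$-form $F$ on $\H^n$ is the real part of a skew-Hermitian quaternionic form, which can be diagonalized. So $F$ is a sum of anti-self-dual forms on the summands of a splitting into quaternionic lines. Its kernel is a quaternionic subspace, and $(-1)^nF^{2n}\geq0$. On a compact manifold, an exact form of this kind is therefore degenerate at every point. The foliation defined by the kernel of the Obata Ricci form was used in \cite{BFGV}.

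We also use the fact that a hypercomplex structure is real analytic in the holomorphic charts of $(M,I)$, as follows from the twistor construction. So $\nabla$ is real analytic.

\begin{lemma}\label{parallel}
Let $M$ be a compact hypercomplex manifold of real dimension $8$. Suppose that the form $\zeta$ attached to some volume form is closed and not parallel. Then there is a parallel quaternionic subbundle $D\subset TM$ of real rank $4$ on which $\zeta$ vanishes.
\end{lemma}

\begin{proof}
{\bf Step 1.} All real combinations of $\Re d\alpha$ and $\Im d\alpha$ are exact and $SU(2)$-invariant, so they have rank at most $4$. Two such forms of rank $4$ with different kernels would have a non-degenerate sum. Hence on the dense open set $U=\{S\neq0\}$, the kernel $\mathcal K$ of $d\alpha$ is a quaternionic line. At each point of $U$, it is also the kernel of every combination that is non-zero there. It is integrable because $d\alpha$ is closed.

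{\bf Step 2.} We show that $\zeta|_{\mathcal K}=0$. Let $F$ be $\Re d\alpha$ or $\Im d\alpha$, and define a smooth function $h$ on $M$ by
\[
\alpha\wedge\zeta\wedge\bar\alpha\wedge\bar\zeta\wedge F^2=h\vol .
\]
It suffices to prove that $h=0$ for both choices of $F$.

Suppose that the open set $U'=\{h\neq0\}$ is non-empty. On $U'$ the forms $\alpha,\zeta,\bar\alpha,\bar\zeta$ restrict to a coframe of $\mathcal K$. So $\sigma=\alpha\wedge\zeta\wedge\nu$ for a unique $(2,0)$-form $\nu$ in $\Lambda^2\Ann\mathcal K\otimes\C$. Accordingly,
\[
\sigma_\lambda=(\alpha+\lambda\bar\zeta)\wedge(\zeta-\lambda\bar\alpha)\wedge\nu_\lambda ,
\]
where $\nu_\lambda$ has degree at most $2$ in $\lambda$ and $\nu_0=\nu$.

Let $w$ be tangent to $\mathcal K$ and of type $(0,1)$ for $I_\lambda$. It annihilates the first two factors and their differentials, so $\Lie_w$ kills these factors. The form $\Lie_w\nu_\lambda$ again lies in $\Lambda^2\Ann\mathcal K\otimes\C$. Hence \eqref{liederiv} gives
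\begin{equation}\label{nu}
\Lie_w\nu_\lambda=\eta(w)\nu_\lambda .
\end{equation}

Take a foliated chart with transverse coordinates $y_1,\dots,y_4$, and fix a plaque. On it, $\alpha=da$ and $\zeta=dz$ for complex coordinates $a,z$, and $\eta=dx$ with $x=a+\bar a$. The $(0,1)$-vectors for $I_\lambda$ are spanned by $\partial_{\bar z}-\lambda\partial_a$ and $\partial_{\bar a}+\lambda\partial_z$. Let $f_0+\lambda f_1+\lambda^2f_2$ be the coefficient of some $dy_j\wedge dy_k$ in $e^{-x}\nu_\lambda$. Put $f_m=0$ for $m\notin\{0,1,2\}$. Then \eqref{nu} reads
\[
\partial_{\bar z}f_m=\partial_af_{m-1},\qquad \partial_{\bar a}f_m=-\partial_zf_{m-1}.
\]
So $f_0$ is holomorphic in $a,z$, and its third derivatives are, up to sign, derivatives of $f_3=0$. Thus $f_0$ is a polynomial.

Consequently $\nu\wedge\bar\nu=e^{2x}Q\,dy_1\wedge\dots\wedge dy_4$ along the plaque, with $Q$ a polynomial in $a,z,\bar a,\bar z$. The form $F^2$ is basic, so its coefficient is constant along the plaque. Therefore $e^{-2x}/h$ is a polynomial on the plaque.

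Let $V$ be the real vector field on $U'$ tangent to $\mathcal K$ with $\alpha(V)=\frac12$ and $\zeta(V)=0$. Along any of its integral curves, $h(t)=e^{-2t}/Q(t)$ for a polynomial $Q$. On bounded time intervals $|h|$ is bounded away from zero, so the curve stays in a compact subset of $U'$. It is therefore defined for all $t$. But then $|h(t)|\to\infty$ as $t\to-\infty$, which is impossible on a compact manifold.

{\bf Step 3.} Let $Y$ be the zero set of $\zeta$, a proper complex analytic subset. On $M\setminus Y$ put $D=\ker\alpha\cap\ker\zeta$. By Step 2, $D=\mathcal K$ on $U\setminus Y$. By \eqref{S}, the forms $\nabla_v\zeta$ and $\nabla_v\alpha$ vanish on $D$ there for all $v$. By density this holds on all of $M\setminus Y$, so $D$ is parallel.

Let $B\subset M$ be a small ball and $p\in B\setminus Y$. For a real analytic connection, the holonomy algebra of $B$ is spanned by the curvature and its covariant derivatives at $p$ (\cite[Ch.~II, \S10]{KN}). It therefore preserves $D_p$. So $D_p$ extends to a parallel subbundle over $B$, which agrees with $D$ on the connected set $B\setminus Y$. Thus $D$ extends to $M$.
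\end{proof}

\subsection{Transversally hypercomplex foliations}

A foliation is {\bf transversally hypercomplex} if its local leaf spaces carry hypercomplex structures preserved by the holonomy pseudogroup.

We need the following facts about a Riemannian foliation of a compact manifold (\cite[Ch.~3, Ch.~5 and Appendix D]{Mo}; see also \cite{AC}).
\begin{itemize}
\item There is a locally constant sheaf $\mathcal C$ of Lie algebras of transverse Killing fields, the {\bf Molino sheaf}, whose orbits are the leaf closures.
\item The local flows of its sections lie in the closure of the holonomy pseudogroup. Hence they preserve all basic tensors.
\item On the open set where the leaf closures have maximal dimension, they form a Riemannian foliation with compact leaves, whose leaf space is an orbifold.
\end{itemize}

\begin{proposition}\label{foliation}
Let $\mathcal F$ be a transversally hypercomplex foliation of real codimension $4$ on a compact manifold. Let $\zeta$ be a closed basic $(1,0)$-form which is not identically zero. Then $\zeta$ has no zeros.
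\end{proposition}

\begin{proof}
Suppose that the zero set $Y$ is non-empty. We work on connected local leaf spaces $W$, with their Obata connections $\nabla$, and put $\alpha=-J\bar\zeta$. The forms $\Re d\alpha$ and $\Im d\alpha$ are anti-self-dual. They do not both vanish identically, since $\zeta$ is not parallel.

The form $\zeta$ is holomorphic, so by compactness its order of vanishing is bounded by some $m$. The quaternionic Hermitian metrics on $W$ form a single conformal class. Exactly one of them satisfies $\sum_{j\leq m}|\nabla^j\zeta|^2=1$, and it is smooth and holonomy invariant. So $\mathcal F$ is Riemannian.

A section $X$ of $\mathcal C$ preserves $I,J,K$ and $\zeta$. Hence $\zeta(X)$ is locally constant. Since $\mathcal C$ is locally constant and $Y\neq\emptyset$, we have $\zeta(X)=0$ for all $X$. Outside $Y$, the field $X$ preserves the coframe $\alpha,\zeta,\bar\alpha,\bar\zeta$. So if it vanishes at a point there, it vanishes identically. Thus the rank $r$ of $\mathcal C$ is at most $2$, and the zeros of non-zero sections lie in $Y$.

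{\bf Case $r=0$.} The leaf space is a compact oriented orbifold. By Stokes' formula its exact anti-self-dual forms vanish. So $d\alpha=0$, a contradiction.

{\bf Case $r=1$.} Let $X$ be a local generator of $\mathcal C$. It is defined up to a constant real factor. Put $p=\alpha(X)$, so that $dp=-\iota_Xd\alpha$. Since $\zeta(X)=0$, the modulus $|p|$ is a fixed positive multiple of $|\alpha||X|$. Outside $Y$ write
\[
p=|p|e^{i\phi},\qquad e^{-i\phi}\alpha=\theta+i\gamma,\qquad e^{-i\phi}d\alpha=G_1+iG_2,
\]
with $\theta,\gamma,G_1,G_2$ real. The forms $G_1,G_2$ are anti-self-dual, and
\[
\theta(X)=|p|,\quad\gamma(X)=0,\quad\iota_XG_1=-d|p|,\quad\iota_XG_2=-|p|\,d\phi .
\]

Let $B$ be the $3$-dimensional orbifold of leaf closures in the complement of $Y$, locally oriented by $\iota_X\vol_W$. We claim the following.
\begin{quote}
$(*)$ If $\Psi$ is a bounded $2$-form on $B$, twisted by the orientation, and $d\Psi\geq0$, then $d\Psi=0$.
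\end{quote}

Using cut-off functions of the distance to $Y$, it is enough to check that the $\epsilon$-neighbourhood of $Y$ has volume $o(\epsilon)$ in $B$. In $W$ this neighbourhood has volume $O(\epsilon^2)$, because $Y$ is complex analytic. Away from the zeros of $X$, the same bound follows in $B$.

At a zero of $X$, its linearization is a non-zero element of $\mathfrak{sp}(1)$. So the zero is isolated and $X$ generates a circle action near it. There the volume in $B$ is bounded by a constant times the integral of $|X|^{-1}$ in $W$. As $|X|^{-1}\in L^3_{\mathrm{loc}}$, H\"older's inequality gives the bound $O(\epsilon^{4/3})$. This proves $(*)$.

We apply $(*)$ twice. Note that $|d\phi|$ and $|d\log|p||$ are bounded by a constant times $|\alpha|^{-1}$.

The form $\Psi=\gamma\wedge d\phi$ is invariant under $X$ and is annihilated by $\iota_X$. It does not change when $X$ is multiplied by a positive constant, and it changes sign with $X$. So it is a bounded twisted $2$-form on $B$. Since $d\gamma=G_2-d\phi\wedge\theta$,
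\[
d\Psi=G_2\wedge d\phi=-\frac{\iota_X(G_2\wedge G_2)}{2|p|}=\frac{|G_2|^2}{2|p|}\,\iota_X\vol_W .
\]
By $(*)$, $G_2=0$. Hence $d\phi=0$ and $d\theta=G_1$.

Now $\Psi'=d\theta-d\log|p|\wedge\theta$ is also annihilated by $\iota_X$, and defines a bounded twisted $2$-form on $B$. It satisfies
\[
d\Psi'=d\log|p|\wedge G_1=\frac{|G_1|^2}{2|p|}\,\iota_X\vol_W .
\]
So $G_1=0$ as well. Thus $d\alpha=0$, a contradiction.

{\bf Case $r=2$.} Let $X_1,X_2$ be a local basis of $\mathcal C$. Choose a volume form on $W$, and let $\nu_\lambda$ and $\eta_W$ be the objects attached to it as in \eqref{basic}. Outside $Y$, the form $\nu_\lambda$ is a non-zero multiple of $(\alpha+\lambda\bar\zeta)\wedge(\zeta-\lambda\bar\alpha)$, with a factor independent of $\lambda$. Since $\zeta(X_j)=0$, we get
\[
\nu_\lambda(X_1,X_2)=\lambda f,
\]
where the function $f$ does not depend on $\lambda$ and is non-zero outside $Y$.

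The fields $X_j$ preserve $I_\lambda$. So by \eqref{liederiv}, the form $df-f\eta_W$ vanishes on the $(0,1)$-vectors of every $I_\lambda$ with $\lambda\neq0$. Hence $df=f\eta_W$. Consequently $f$ has no zeros, and $\nu=\nu_0/f$ is a parallel holomorphic symplectic form.

In particular, $X_1,X_2$ are independent everywhere. They span $\ker\zeta$ outside $Y$, so by continuity they span a complex line at every point. The orbits are thus the leaves of the holomorphic foliation defined by $X_1^{1,0}$. The space of leaf closures is a compact orbifold Riemann surface $B$, and $\zeta$ descends to a holomorphic $1$-form on $B$ which has a zero.

For a section $X$ of $\mathcal C$ we have $\Lie_X\nu=c(X)\nu$ with $c(X)$ constant. Differentiating the identity $(\nu_\lambda/f)(X_1,X_2)=\lambda$ gives $c(X)=-\tr\ad_X$. Suppose that $X\neq0$ and $c(X)=0$. Then $\iota_X\nu$ is a closed holomorphic $1$-form without zeros which vanishes on the orbits. So
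\[
h_X=\iota_X\nu/\zeta
\]
is a meromorphic function on a chart of $B$. It has no zeros, and it has poles at the zeros of $\zeta$.

If $\mathcal C$ is non-abelian, then $\ker c$ is a line, spanned by some $X$, and we put $u=\log|h_X|^2$. If $\mathcal C$ is abelian, then $c=0$, and the holomorphic function $\tau=h_{X_2}/h_{X_1}$ takes no real values. In this case we put
\[
u=\log\big|\Im(\bar h_{X_1}h_{X_2})\big|=\log|h_{X_1}|^2+\log|\Im\tau| .
\]

In both cases $u$ is defined up to an additive constant, so $d^cu$ is a global current on $B$. Also, $u$ is superharmonic, and $dd^cu$ has a negative point mass at each zero of $\zeta$. This contradicts $\int_Bdd^cu=0$.
\end{proof}

\begin{theorem}\label{dim8}
Let $M$ be a compact hypercomplex manifold of real dimension $8$, with $c_1^{BC}(M,L_1)=c_1^{BC}(M,L_2)=0$ for two induced complex structures $L_1\neq\pm L_2$. Then $\Hol(\nabla)\subset SL(2,\H)$.
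\end{theorem}

\begin{proof}
By Lemma \ref{gauge} we may assume that $d\zeta=0$. By Proposition \ref{twisted}, $\zeta$ has a zero. If $\zeta$ is parallel, then $\zeta=0$ and we are done.

Otherwise, Lemma \ref{parallel} gives a parallel subbundle $D$. As $\nabla$ is torsion-free, $D$ is integrable, and the Bott connection on $TM/D$ is induced by $\nabla$. So $I,J,K$ descend to the local leaf spaces, and the foliation is transversally hypercomplex. The closed form $\zeta$ vanishes on $D$, hence it is basic. This contradicts Proposition \ref{foliation}.
\end{proof}

\section{Appendix. Compact quotients of Lie groups}

Let $G$ be a connected Lie group with a left-invariant hypercomplex structure, and let $M=\Gamma\backslash G$ be a compact quotient by a discrete subgroup. Then $G$ is unimodular. We do not assume that it is solvable.

We choose $\vol$ and the metric to be left-invariant. Then $\sigma_\lambda$, $\eta$ and $\zeta$ are forms on the Lie algebra $\g$. Closed invariant $1$-forms are the same as characters of $\g_\C$.

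\subsection{The subalgebras of $(0,1)$-vectors}

For torsion canonical bundles, the following lemma is a result of Andrada and Tolcachier on the Koszul form (\cite{AT}).

\begin{lemma}\label{invariant}
If $c_1^{BC}(M,L)=0$, then the invariant form $L\eta$ is closed.
\end{lemma}

\begin{proof}
Choose $f$ with $dL(\eta+df)=0$. By \eqref{trace}, $\delta df=-\delta\eta$, which is a constant. Evaluating at a maximum and at a minimum of $f$ shows that this constant is zero. So $f$ is constant.
\end{proof}

For $\lambda\in\C P^1$, let $\q_\lambda\subset\g_\C$ be the subalgebra of $(0,1)$-vectors for $I_\lambda$. It depends algebraically on $\lambda$, and $\g_\C=\q_\lambda\oplus\q_\mu$ for $\lambda\neq\mu$. By \eqref{liederiv} and its complex conjugate,
\begin{equation}\label{character}
\eta(x)=-\tr\big(\ad_x\text{ on }\g_\C/\q_\lambda\big)\qquad\text{for }x\in\q_\lambda .
\end{equation}

Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$. The next lemma is an analogue of the fact that a parallel volume form on a compact affine manifold forces the algebraic hull of the affine holonomy to act transitively (\cite{GH}).

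\begin{lemma}\label{transverse}
If $I\eta$ is closed, then $\q_0+\Ad_g\q_\infty=\g_\C$ for every $g\in G_\C$.
\end{lemma}

\begin{proof}
Let $G_\C$ act on forms by the coadjoint action, and put
\[
\Phi(g)=\frac{\sigma\wedge(g\cdot\bar\sigma)}{\vol}.
\]
We must show that this holomorphic function has no zeros.

The closed form $-iI\eta$ integrates to a character $\chi:G_\C\to\C^*$. This form equals $\eta$ on $\q_0$ and $-\eta$ on $\q_\infty$. Let $Q_0,Q_\infty$ be the corresponding connected subgroups. By \eqref{character},
\[
q\cdot\sigma=\chi(q)\sigma\quad(q\in Q_0),\qquad
q'\cdot\bar\sigma=\chi(q')^{-1}\bar\sigma\quad(q'\in Q_\infty).
\]
Since $G_\C$ preserves $\vol$, we get $\Phi(qq')=\chi(qq')^{-1}$. The set $Q_0Q_\infty$ contains a neighbourhood of the identity. Hence $\Phi=\chi^{-1}$ on all of $G_\C$.
\end{proof}

\subsection{The holonomy}

\begin{theorem}\label{lie}
Let $M=\Gamma\backslash G$ be a compact quotient of a Lie group with a left-invariant hypercomplex structure.
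\begin{description}
\item[(i)] If $c_1^{BC}(M,I)=0$, then $\Hol_0(\nabla)\subset SL(n,\H)$.
\item[(ii)] If also $c_1^{BC}(M,L)=0$ for some $L\neq\pm I$, then $\Hol(\nabla)\subset SL(n,\H)$.
\end{description}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{invariant}, $I\eta$ is closed. Let $\rad$ be the radical of $\g_\C$, let $\mathfrak s=\g_\C/\rad$, and let $\mathfrak p_\lambda\subset\mathfrak s$ be the image of $\q_\lambda$.

Fix a conjugacy class of proper parabolic subalgebras of $\mathfrak s$. It is a projective variety, so the set of $\lambda$ for which $\mathfrak p_\lambda$ lies in a member of this class is Zariski closed in $\C P^1$. It cannot contain both $0$ and $\infty$. Otherwise $\mathfrak p_0$ and a conjugate of $\mathfrak p_\infty$ would lie in the same proper subalgebra, contrary to Lemma \ref{transverse}. So this set is finite.

There are finitely many conjugacy classes of parabolic subalgebras. Hence, for all but finitely many $\lambda$, the algebra $\mathfrak p_\lambda$ lies in no proper parabolic subalgebra.

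Such a subalgebra is semisimple. Indeed, by the Borel--Tits theorem (\cite{BT}), a connected algebraic subgroup of a semisimple group with non-trivial unipotent radical lies in a proper parabolic subgroup. So does a reductive subgroup with a non-trivial central torus. Apply this to the algebraic hull of $\mathfrak p_\lambda$, and recall that a subalgebra and its hull have the same derived algebra. For these $\lambda$ we obtain
\begin{equation}\label{perfect}
\q_\lambda=[\q_\lambda,\q_\lambda]+(\q_\lambda\cap\rad).
\end{equation}

By Lie's theorem, $\rad$ acts on $\g_\C$ by triangular matrices, with weights $w_1,\dots,w_{4n}$. These vanish on $[\g_\C,\g_\C]\cap\rad=[\g_\C,\rad]$, which acts nilpotently. So they extend to characters of $\g_\C$.

The weights of $\q_\lambda\cap\rad$ on the quotient $\g_\C/\q_\lambda$ are the restrictions of $2n$ of the $w_j$. Let $w(\lambda)$ be their sum. By \eqref{character}, $\eta+w(\lambda)$ vanishes on $\q_\lambda\cap\rad$ and on $[\q_\lambda,\q_\lambda]$. By \eqref{perfect}, it vanishes on $\q_\lambda$.

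There are only finitely many possible sums. So $w(\lambda)=w(\mu)=w$ for some $\lambda\neq\mu$. As $\q_\lambda+\q_\mu=\g_\C$, we get $\eta=-w$. Thus $\eta$ is closed.

(ii) Rename the quaternionic basis so that $J,K$ span the plane of the two given complex structures. By Lemma \ref{invariant}, the invariant form $\zeta$ is closed. By Proposition \ref{twisted} it has a zero, so it vanishes identically.
\end{proof}

The proof of (i) shows that $-\eta$ is a sum of weights of the radical. This gives a class of groups for which Verbitsky's original question has a positive answer.

\begin{corollary}
In the situation of Theorem \ref{lie}, assume that $\ad_x$ has only purely imaginary eigenvalues for every $x$ in the radical of $\g$. If $c_1^{BC}(M,I)=0$, then $\Hol(\nabla)\subset SL(n,\H)$.
\end{corollary}

\begin{proof}
On the radical of $\g$, the real form $\eta=-w$ takes imaginary values, so it vanishes there. Being closed, it also vanishes on a Levi subalgebra.
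\end{proof}

\begin{remark}
If $G$ is solvable, \eqref{perfect} holds with no assumption on the canonical bundle. So an invariant hypercomplex structure on a solvmanifold always has local holonomy in $SL(n,\H)$. For nilpotent $G$ all the weights vanish, and we recover the theorem of \cite{BDV}.
\end{remark}

{\small
\begin{thebibliography}{BFGV}

\bibitem[AC]{AC} M. M. Alexandrino, F. C. Caramello Jr., {\em Leaf closures of Riemannian foliations: a survey on topological and geometric aspects of Killing foliations}, arXiv:2006.03164.

\bibitem[AT]{AT} A. Andrada, A. Tolcachier, {\em On the canonical bundle of complex solvmanifolds and applications to hypercomplex geometry}, arXiv:2307.16673.

\bibitem[BDV]{BDV} M. L. Barberis, I. G. Dotti, M. Verbitsky, {\em Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry}, arXiv:0712.3863.

\bibitem[BT]{BT} A. Borel, J. Tits, {\em \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

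\bibitem[Bo]{Bo} C. P. Boyer, {\em A note on hyperhermitian four-manifolds}, Proc. Amer. Math. Soc. 102 (1988), 157--164.

\bibitem[BFGV]{BFGV} B. Brienza, A. Fino, G. Grantcharov, M. Verbitsky, {\em On the structure of compact strong HKT manifolds}, arXiv:2505.06058.

\bibitem[DF]{DF} W. G. Dwyer, D. Fried, {\em Homology of free abelian covers I}, Bull. London Math. Soc. 19 (1987), 350--352.

\bibitem[FG]{FG} E. Fusi, G. Gentili, {\em Special metrics in hypercomplex geometry}, arXiv:2401.13056.

\bibitem[GT]{GT} G. Gentili, N. Tardini, {\em HKT manifolds: Hodge theory, formality and balanced metrics}, arXiv:2207.09168.

\bibitem[GH]{GH} W. M. Goldman, M. W. Hirsch, {\em Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. 295 (1986), 175--198.

\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, {\em Foundations of differential geometry}, Vol. I, Interscience, 1963.

\bibitem[Mo]{Mo} P. Molino, {\em Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988. Appendix D is by E. Salem.

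\bibitem[Ob]{Ob} M. Obata, {\em Affine connections on manifolds with almost complex, quaternion or Hermitian structure}, Jap. J. Math. 26 (1956), 43--77.

\bibitem[Sm]{Sm} J. Smillie, {\em An obstruction to the existence of affine structures}, Invent. Math. 64 (1981), 411--415.

\bibitem[V]{V} M. Verbitsky, {\em Hypercomplex manifolds with trivial canonical bundle and their holonomy}, arXiv:math/0406537.

\bibitem[W]{W} E. Witten, {\em Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\end{thebibliography}
}

\end{document}
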